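\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=0pt, topsep=1.5pt}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{chernoff}{Chernoff Bounds}
\newtheorem*{harris}{Harris's Inequality}

\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The chromatic number of triangle-free graphs\\ of given order and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest chromatic number of a triangle-free graph on $n$ vertices with minimum degree at least $d$ is
\[
(1+o(1))\,\frac nd\,\log\frac{d^2}{n\log n}
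\]
throughout the range $\sqrt{n\log n}\ll d\ll n$. The same holds for the list chromatic number. In this range, this solves a problem of Cames van Batenburg, de Joannis de Verclos, Kang and Pirot.

Without a degree condition, the question goes back to Erd\H{o}s in 1967. We show that the answer then lies between $(2/\sqrt e-o(1))\sqrt{n/\log n}$ and $(\sqrt{8/e}+o(1))\sqrt{n/\log n}$, improving both known bounds. The remaining gap comes entirely from the factor $2$ between Molloy's theorem and random regular graphs. If the latter are asymptotically extremal for given maximum degree, then our constructions are asymptotically optimal for every $d=o(n)$. The constant in Erd\H{o}s's problem would then be $2/\sqrt e$, and not the value $1$ suggested by the Ramsey numbers $R(3,k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\chi(n,d)$ for the largest chromatic number of a triangle-free graph on $n$ vertices with minimum degree at least $d$, and put $f(n)=\chi(n,0)$. We study the following question, which contains Erd\H{o}s's problem~\cite{Erd67} of estimating $f(n)$.

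\begin{problem}[Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP20}]\label{prob:main}
For $d=d(n)$, find the asymptotic behaviour of the ratio of $\chi(n,d)$ to $\min\{\sqrt{n/\log n},n/d\}$.
\end{problem}
\noindent
The normalisation is the order of the largest \emph{fractional} chromatic number, which was found in~\cite{CJKP20}. It was also shown there that the ratio is always $O(\log n)$, and that it is bounded for $d=O(\sqrt{n\log n})$. For linear $d$, the threshold for boundedness is $n/3$~\cite{ErSi73,Tho02}; see~\cite{HuLi26} for recent work on thresholds of this kind.

The order of $f(n)$ was determined by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80} and Kim~\cite{Kim95}. The best bounds so far are
\begin{equation}\label{eqn:old}
(1-o(1))\sqrt{n/\log n}\le f(n)\le(2+o(1))\sqrt{n/\log n}.
\end{equation}
The upper bound is due to Davies and Illingworth~\cite{DaIl22}. The lower bound comes from applying $\chi\ge n/\alpha$ to the Ramsey graphs of Hefty, Horn, King and Pfender~\cite{HHKP25}, whose stability number $\alpha$ is conjectured to be asymptotically smallest possible (see~\cite{CJMS25,HHKP25}). For fractional colouring, Martinsson and Steiner~\cite{MaSt25} replaced $2$ by $\sqrt2$, as had been conjectured in~\cite{CJKP20}. A question underlying these works, raised in~\cite[Sec.~4]{CJKP20}, is how much must really be lost in passing from one stable set to a whole colouring.

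Our results point to a precise answer. Let $\theta$ be the least constant such that triangle-free graphs of maximum degree at most $\Delta$ have chromatic number at most $(\theta+o(1))\Delta/\log\Delta$ as $\Delta\to\infty$. Molloy~\cite{Mol19} proved that $\theta\le1$, and random regular graphs show that $\theta\ge1/2$~\cite{Bol81}. Define
\[
\varphi(\lambda)=
\begin{cases}
2/\sqrt e&\text{if }0\le\lambda\le\sqrt e,\\
(1+2\log\lambda)/\lambda&\text{if }\lambda\ge\sqrt e.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $d=o(n)$ and $\lambda=d/\sqrt{n\log n}$. As $n\to\infty$,
\begin{itemize}
\item $\chi(n,d)\le(1+o(1))\sqrt{2\theta}\,\varphi(\sqrt{2\theta}\,\lambda)\sqrt{n/\log n}$; and
\item $\chi(n,d)\ge(1-o(1))\,\varphi(\lambda)\sqrt{n/\log n}$.
\end{itemize}
\end{theorem}
\noindent
The two bounds agree if $\theta=1/2$. They also agree, whatever the value of $\theta$, as soon as $\lambda\to\infty$. In that case our proof covers list colouring too.

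\begin{theorem}\label{thm:sharp}
If $d=\omega(\sqrt{n\log n})$ and $d=o(n)$, then
\[
\chi(n,d)=(1+o(1))\,\frac nd\,\log\frac{d^2}{n\log n}.
\]
The same formula holds for the largest list chromatic number.
\end{theorem}
\noindent
For instance, if $d=n^c$ with $1/2<c<1$, then the ratio in Problem~\ref{prob:main} is $(2c-1+o(1))\log n$. In particular, the list colouring bound $O((n\log n)/d)$ of~\cite{CJKP20}, whose sharpness was left open, has the right order for such $d$.

At the other extreme, Theorem~\ref{thm:main} improves both sides of~\eqref{eqn:old}.

\begin{corollary}\label{cor:erdos}
As $n\to\infty$,
\[
\frac2{\sqrt e}-o(1)\le\frac{f(n)}{\sqrt{n/\log n}}\le\sqrt{\frac{8\theta}e}+o(1).
\]
In particular, $1.213<f(n)/\sqrt{n/\log n}<1.716$ for all large $n$.
\end{corollary}
\noindent
Thus, if the graphs of~\cite{HHKP25} are indeed optimal for $R(3,k)$, then $f(n)$ is \emph{not} asymptotic to the largest value of $n/\alpha$. We do not determine $\theta$, and we do not improve the bounds on $R(3,k)$. For bounded $\lambda$, the asymptotic value of $\chi(n,d)$ is therefore identified only on the hypothesis that $\theta=1/2$.

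The constant $2/\sqrt e$ has a simple explanation. Consider a triangle-free graph of degree $\lambda\sqrt{n\log n}$ that is otherwise as random as possible. For $\lambda>1$ its neighbourhoods are larger than its other stable sets, but they overlap like random sets and so cover the vertices wastefully. After spending $x\sqrt{n/\log n}$ colours on neighbourhoods, a proportion $e^{-\lambda x}$ of the vertices remains, and these need $\lambda e^{-\lambda x}\sqrt{n/\log n}$ further colours. The minimum of $x+\lambda e^{-\lambda x}$ is $(1+2\log\lambda)/\lambda$, which is largest at $\lambda=\sqrt e$. So it pays to make the graph denser than the best known Ramsey graphs.

\paragraph{Outline of the paper.}
All upper bounds are proved in Section~\ref{sec:upper}. The lower bound needs two constructions. Section~\ref{sec:window} treats $\lambda\le(\log n)^{O(1)}$, and Section~\ref{sec:dense} treats $\lambda=(\log n)^{\omega(1)}$. By passing to subsequences, these two cases suffice. Section~\ref{sec:conclusion} contains some open questions. Logarithms are natural.

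\subsection{Probabilistic preliminaries}

We use the following standard estimates; see~\cite[Ch.~2]{JLR00}.

\begin{chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $\mu=\Exp X$. For $0<\eps\le1$ we have $\Pr(|X-\mu|\ge\eps\mu)\le2\exp(-\eps^2\mu/3)$. For $x\ge\mu$ we have $\Pr(X\ge x)\le(e\mu/x)^x$, which is at most $e^{-x}$ if $x\ge8\mu$.
\end{chernoff}

\begin{harris}
Under a product measure on the subsets of a finite set, the measure of an intersection of down-closed families is at least the product of their measures.
\end{harris}

\section{Colouring by neighbourhoods}\label{sec:upper}

As in~\cite{CJKP20,DaIl22}, we use neighbourhoods as colour classes until the degrees are small. Greedily, $n/D$ neighbourhoods suffice to bring the maximum degree down to $D$. The next lemma achieves the same effect on the chromatic number with $e$ times fewer. We write $N(Y)$ for the set of vertices with a neighbour in $Y$.

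\begin{lemma}\label{lem:reduce}
For every $0<\eps<1$ there is $K_0$ such that the following holds for all $D\ge K_0$. Any triangle-free graph $G=(V,E)$ on $n$ vertices has sets $X,Y\subseteq V$ with
\[
|X|\le\eps n\quad\text{and}\quad|Y|\le(1+\eps)\frac n{eD}
\]
such that, for some $K\le K_0$, the set $V\setminus(N(Y)\cup X)$ can be partitioned into $K$ sets, each inducing maximum degree at most $(1+\eps)D/K$.
\end{lemma}

\noindent
We choose $Y$ at random so that all degrees into $V\setminus N(Y)$ are at most $D$ in expectation. These degrees need not be concentrated. The partition is designed to cut the edges that are responsible for this.

\begin{proof}
Put $\eta=\eps^2/20$. Given $0<\beta\le1$, let $J$ be the least integer with $(1-\beta\eta^2/2)^J\le\eta^3$, and put
\[
L=\left\lceil\frac{2J}{\beta\eta^4}\right\rceil,\qquad K=L^J,\qquad
\beta'=\min\left\{\frac\beta2,\frac{\eta^4}{2(J+1)K^2}\right\}.
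\]
Iterating $\beta\mapsto\beta'$ from $\beta=1$, we obtain $\lceil\eta^{-3}\rceil$ disjoint intervals $[\beta',\beta)$. Let $K_0$ be the largest of the corresponding values of $2K^2/\eta^4$.

\emph{The set $Y$.}
For a function $\nu$ on $V$, write $\nu(A)=\sum_{y\in A}\nu(y)$. Let $\nu:V\to[0,\infty)$ minimise
\[
\sum_{u\in V}e^{-\nu(N(u))}+D\nu(V),
\]
and put $\sigma(u)=e^{-\nu(N(u))}$. Differentiating in $\nu(y)$ shows that $\sigma(N(y))\le D$ for every $y$, with equality if $\nu(y)>0$. Hence
\[
D\nu(V)=\sum_y\nu(y)\sigma(N(y))=\sum_u\sigma(u)\log\frac1{\sigma(u)}\le\frac ne.
\]
Put each $y$ into $Y$ independently with probability $1-e^{-\nu(y)}$, and let $R=V\setminus N(Y)$. Then $\Exp|Y|\le n/(eD)$ and $\Pr(u\in R)=\sigma(u)$. Writing $c(u,u')=\nu(N(u)\cap N(u'))$, we also have
\begin{equation}\label{eqn:cov}
\Pr(u,u'\in R)=\sigma(u)\sigma(u')e^{c(u,u')}\le\sigma(u)\sigma(u')+c(u,u'),
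\end{equation}
since the probability is at most $1$ and $1-e^{-c}\le c$.

\emph{Three kinds of neighbour.}
Let $V_0=\{u:\sigma(u)\ge\eta\}$ and $N_0(v)=N(v)\cap V_0$. Then $|N_0(v)|\le D/\eta$ for all $v$, and $\nu(N(u))\le1/\eta$ for all $u\in V_0$. Put $h_v(y)=|N(y)\cap N_0(v)|/D\le1/\eta$. For $u\in N_0(v)$ define
\[
a(v,u)=\frac1D\sum_{u'\in N_0(v)}c(u,u')=\sum_{y\in N(u)}\nu(y)h_v(y).
\]
There are at most $nD/\eta$ such pairs $(v,u)$. So one of our intervals $[\beta',\beta)$ contains $a(v,u)$ for at most $\eta^2nD$ pairs. Fix this interval, along with its $J$, $L$ and $K$. Call $u\in N_0(v)$ \emph{light}, \emph{medium} or \emph{heavy} for $v$ according as $a(v,u)$ lies below, in or above the interval.

\emph{The partition.}
Perform $J$ rounds, independently of each other and of $Y$. In each round take a fresh copy $Y'$ of $Y$, and give each of its members an independent uniform \emph{tag} in $[L]$. A vertex with exactly one neighbour $y$ in $Y'$ is \emph{owned} by $y$, and takes the tag of $y$ as its \emph{label}. Every other vertex takes a fresh uniform label in $[L]$. The sequences of $J$ labels partition $V$ into $K$ parts.

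Since $G$ is triangle-free, adjacent vertices never have the same owner. So, conditionally on all the sets $Y'$, two adjacent vertices lie in the same part with probability exactly $1/K$. Now fix a vertex $v$.

\emph{Light neighbours.}
Let $Z$ count the light neighbours of $v$ that lie in $R$ and in the part of $v$. Then $\Exp Z\le\sigma(N(v))/K\le D/K$. Two distinct neighbours $u,u'$ of $v$ share an owner in some round with probability at most $Jc(u,u')$. If they never do, then the labels of $u$, $u'$ and $v$ are independent. Together with~\eqref{eqn:cov}, this bounds the covariance of their contributions to $Z$ by $(J+1)c(u,u')$. Therefore
\[
\operatorname{Var}Z\le\frac D\eta+(J+1)\frac D\eta\,\beta'D\le\frac{\eta^3D^2}{K^2}.
\]
By Chebyshev's inequality, $Z\le(1+\eta)D/K$ with probability at least $1-\eta$.

\emph{Heavy neighbours.}
Call $y$ \emph{close} if $h_v(y)\ge\beta\eta/2$. Since
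\[
\sum_y\nu(y)h_v(y)=\frac1D\sum_{u\in N_0(v)}\nu(N(u))\le\eta^{-2},
\]
the close vertices have total $\nu$-weight at most $2/(\beta\eta^3)$. Let $B$ be the event that, in some round, a close member of $Y'$ that does not own $v$ has a tag equal to the label of $v$. Then $\Pr(B)\le2J/(\beta\eta^3L)\le\eta$. Unless $B$ occurs, a neighbour of $v$ that is ever owned by a close vertex is not in the part of $v$.

Let $u$ be heavy. The vertices that are not close contribute at most $\beta/2$ to $a(v,u)$, so the close vertices in $N(u)$ have weight at least $\beta\eta/2$. In a given round, $u$ is thus owned by a close vertex with probability
\[
\sigma(u)\sum_{y\in N(u)\text{ close}}(e^{\nu(y)}-1)\ge\beta\eta^2/2.
\]
Hence the expected number of heavy neighbours that are never so owned and lie in the part of $v$ is at most $(D/\eta)\eta^3/K$. By Markov's inequality and the bound on $\Pr(B)$, with probability at least $1-2\eta$ the part of $v$ contains at most $\eta D/K$ of its heavy neighbours.

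\emph{Conclusion.}
By the choice of interval and Markov's inequality, the expected number of vertices with more than $\eta D/K$ medium neighbours in their own part is at most $\eta n$. Let $X$ consist of these vertices, the vertices for which the light or the heavy estimate fails, and $R\setminus V_0$. Then $\Exp|X|\le5\eta n$, and each part induces maximum degree at most $(1+3\eta)D/K$ on $R\setminus X$. By Markov's inequality, the probability that $X$ or $Y$ is too large is at most $\eps/4+1/(1+\eps)<1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:sharp}]
We begin with $d=0$. Apply Lemma~\ref{lem:reduce} with $D=\sqrt{n\log n/(2\theta e)}$. Colour $N(Y)$ with $|Y|$ colours, and use separate palettes on $X$ and on each of the $K$ parts. As $K$ is bounded, this gives
\begin{align*}
f(n)&\le(1+\eps)\left(\frac n{eD}+(\theta+o(1))\frac D{\log D}\right)+f(\lfloor\eps n\rfloor)\\
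&\le\left(\sqrt{8\theta/e}+O(\sqrt\eps)+o(1)\right)\sqrt{n/\log n},
\end{align*}
where we used~\eqref{eqn:old} for the last term. Letting $\eps\to0$ proves the bound for $d=0$, and hence whenever $2\theta\lambda^2\le e$.

Next suppose that $\lambda$ is bounded and $x=\log(2\theta\lambda^2/e)>0$. The neighbourhoods of $\lceil xn/d\rceil$ independent uniform vertices miss at most $e^{-x}n$ vertices in expectation. By the case just proved,
\[
\chi(n,d)\le\lceil xn/d\rceil+f(\lfloor e^{-x}n\rfloor)\le(1+o(1))\frac{x+2}\lambda\sqrt{\frac n{\log n}},
\]
and $(x+2)/\lambda=\sqrt{2\theta}\,\varphi(\sqrt{2\theta}\,\lambda)$.

Finally suppose that $\lambda\to\infty$. Let $t=n/d$ and $\Lambda=\log(n/(t^2\log t))$. Considering $t\ge n^{1/4}$ and $t<n^{1/4}$ separately, we find that $\Lambda=(1+o(1))\log\lambda^2$ and $t\Lambda=\omega(\log n)$. Fix $0<\eps<1/4$, and suppose that all vertices have lists of size $\lceil(1+4\eps)t\Lambda\rceil$. Reserve each colour independently with probability $\eps$. By a Chernoff Bound, there is an outcome in which every list has at least $t\Lambda$ unreserved colours and at least $\eps t\Lambda/2$ reserved ones.

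Give each unreserved colour an independent uniform vertex, and allow that colour only on the neighbourhood of this vertex. A given vertex has no allowed colour in its list with probability at most $(1-1/t)^{t\Lambda}\le e^{-\Lambda}$. So we can colour all but at most $t^2\log t$ vertices. Davies and Illingworth~\cite{DaIl22} showed that triangle-free graphs on $m$ vertices have list chromatic number $O(\sqrt{m/\log m})$. For the uncoloured vertices this is $O(t)$, so the reserved colours suffice.
\end{proof}

\section{Beyond the Ramsey density}\label{sec:window}

\begin{theorem}\label{thm:window}
Fix $A>0$ and let $1\le\lambda\le(\log n)^A$. There is a triangle-free graph on $n$ vertices with minimum degree at least $(1-o(1))\lambda\sqrt{n\log n}$ and chromatic number at least
\[
(1-o(1))\frac{1+2\log\lambda}\lambda\sqrt{\frac n{\log n}}.
\]
\end{theorem}

\noindent
Apply this with $(1+\eps)\max\{\lambda,\sqrt e\}$ in place of $\lambda$ and let $\eps\to0$. This gives the lower bound in Theorem~\ref{thm:main} for $\lambda\le(\log n)^{O(1)}$.

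We use the construction of Hefty, Horn, King and Pfender~\cite{HHKP25}, with the deletion rule as formulated by Andrades, Campos and Morris~\cite{ACM26}. At our density the stability number is too large to be of use. Instead we describe, with a sharp constant, all stable sets that are larger than those of a random graph. Set
\[
\ell=\log n,\qquad p=\frac\lambda2\sqrt{\frac\ell n},\qquad k=\frac\ell{2p},\qquad m=\left\lfloor\frac1{p^2\ell}\right\rfloor.
\]
Note that $k=n^{1/2+o(1)}$, $pm\le2k/\ell^2$ and $\ell^2/4\le n/m=n^{o(1)}$.

Let $V=[n]$. For $i=1,2$, take a binomial random graph $H_i=G(m,p)$ and a uniformly random map $\pi_i:V\to[m]$, all independently. The \emph{blocks of type $i$} are the sets
\[
P_i(a)=\pi_i^{-1}(N_{H_i}(a)),\qquad a\in[m].
\]
Blocks with different indices $(i,a)$ count as distinct. A pair of vertices is \emph{closed} if it lies in some block. Define $G$ on $V$ by joining $u$ and $v$ if the pair is not closed and $\pi_i(u)\pi_i(v)\in E(H_i)$ for some $i$.

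This graph is triangle-free. Indeed, two edges $wu$, $wv$ of a triangle would come from the same $H_i$, and then $u,v\in P_i(\pi_i(w))$.

Given $I\subseteq V$, we call a block \emph{big} if it contains at least $k/\ell$ vertices of $I$. All error terms below are uniform over the sets concerned.

\begin{lemma}\label{lem:typical}
With high probability, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All fibres of $\pi_i$ have size $(1+o(1))n/m$, all degrees in $H_i$ are $(1+o(1))pm$, and distinct blocks share at most $n^{0.01}$ vertices.
\item $G$ has minimum degree at least $(2-o(1))pn$.
\item For $j\le(1+2\log\lambda)/(2p)$, any $j$ blocks of each type leave at least $(1-o(1))ne^{-2pj}$ vertices uncovered.
\item Every set $I$ with $|I|\le4k$ has at most $8\ell$ big blocks, and only $O(k^2/\ell)$ pairs of $I$ lie in a block that is not big.
\end{enumerate}
\end{lemma}

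\begin{proof}
(i) This follows from the Chernoff Bounds. For the last assertion, all codegrees in $H_i$ are at most $n^{0.005}$. Also, given $H_1$ and $H_2$, the overlap of two blocks of different types is binomial with mean $n^{o(1)}$.

(ii) Fix maps $\pi_1,\pi_2$ with fibres as in (i), and a vertex $v$. Put $a=\pi_1(v)$. By (i) and symmetry, it suffices to show that, with probability $1-o(1/n)$, only $o(pn)$ vertices of $P_1(a)$ form a closed pair with $v$. The set $N_{H_1}(a)$ spans $O(p^3m^2)=O(pm/\ell)$ edges with this probability, which deals with blocks of type $1$. If $H_2$ has maximum degree at most $2pm$, then at most $(2pm)^2\cdot2n/m\le8n/\ell$ vertices share a block of type $2$ with $v$. Given $H_2$, the number of these in $P_1(a)$ is a sum of independent terms of size $n^{o(1)}$, with mean at most $8pn/\ell$. So a Chernoff Bound applies.

(iii) For a fixed $j$-set in $[m]$, the number of other vertices with no $H_i$-neighbour in it is binomial with mean $(1-o(1))me^{-pj}=n^{1-o(1)}$. There are at most $\exp(n^{1/2+o(1)})$ such sets, so with high probability all these numbers are asymptotic to their means. Fix such $H_1$ and $H_2$. For any choice of $j$ indices of each type, the number of uncovered vertices is binomial with mean at least $(1-o(1))ne^{-2pj}=n^{1-o(1)}$. The same union bound applies.

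(iv) We assume (i), and group the blocks $P$ according to $w(P)=|P\cap I|$.

There are fewer than $n^{0.21}$ blocks with $w(P)\ge n^{0.3}$, since $\lceil n^{0.21}\rceil$ of them would cover more than $4k$ vertices of $I$. So each such block shares at most half of $P\cap I$ with the others, and their values of $w$ sum to at most $8k$. Hence at most $8\ell$ of them are big, and the rest contain at most $4k^2/\ell$ pairs of $I$.

If $w(P_i(a))>n^{0.2}$, then $a$ has at least $n^{0.19}$ neighbours in $\pi_i(I)$. Given $\lceil n^{1/3}\rceil$ such vertices $a$, there would be at least $n^{0.52}$ edges between them and $\pi_i(I)$. For two fixed sets of these sizes the expected number of edges is at most $n^{1/3+o(1)}$, so this has probability at most $\exp(-n^{0.52})$. There are at most $\exp(n^{1/2+o(1)})$ choices of the two sets. So with high probability, for all $I$, the blocks with $n^{0.2}<w(P)<n^{0.3}$ contain $O(n^{1/3+0.6})=o(k^2/\ell)$ pairs of $I$.

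Lastly, consider the blocks $P_i(a)$ with $w\le n^{0.2}$. Those with $a\in\pi_i(I)$ contain at most $4kn^{0.4}$ pairs of $I$, and at most $kn^{o(1)}$ pairs of $I$ lie within a fibre of $\pi_i$. Fix $\pi_i$ and $I$. For $a\notin\pi_i(I)$, let $Z_a$ count the pairs of $P_i(a)\cap I$ in different fibres if $w(P_i(a))\le n^{0.2}$, and let $Z_a=0$ otherwise. These variables are independent and at most $n^{0.4}$, and their sum has mean at most $mp^2|I|^2/2\le8k^2/\ell$. So the sum exceeds $64k^2/\ell$ with probability at most $\exp(-n^{0.6-o(1)})$, which allows a union bound over $I$.
\end{proof}

\begin{lemma}\label{lem:structure}
Fix $0<\eps<1$. With high probability, every stable set of $G$ with at least $(1+\eps)k$ vertices has all but at most $\eps k$ of them in the union of two blocks, one of each type.
\end{lemma}

\begin{proof}
A \emph{frame} consists of a set $I\subseteq V$ of size $zk$, where $1\le z\le4$, together with two families $\mathcal Q_1,\mathcal Q_2$, each of at most $8\ell$ disjoint subsets of $I$. For given $z$, the number of frames is at most
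\begin{equation}\label{eqn:frames}
\binom n{zk}(8\ell+1)^{8k}\le\exp\big((z+o(1))k\ell/2\big).
\end{equation}
Put $q_i=\sum_{Q\in\mathcal Q_i}|Q|^2/k^2$ and $x_i=|\pi_i(I)|/k$. Exposing $\pi_i$ one vertex at a time, we see that $x_i$ takes any given value with probability at most
\begin{equation}\label{eqn:labels}
2^{zk}(zk/m)^{(z-x_i)k}=\exp\big((x_i-z+o(1))k\ell/2\big).
\end{equation}

Now fix a frame and the maps $\pi_i$. Let $T_i\subseteq I$ consist of the least vertex of $I$ in each fibre of $\pi_i$ that meets $I$. Let $\Omega$ be the set of all $(i,\{u,v\})$ such that $u,v\in T_i$ are distinct and lie in no common member of $\mathcal Q_{3-i}$. Then
\begin{equation}\label{eqn:omega}
|\Omega|\ge(x_1^2+x_2^2-q_1-q_2)k^2/2-O(k).
\end{equation}
Call $(i,\{u,v\})$ \emph{present} if $\pi_i(u)\pi_i(v)\in E(H_i)$, and \emph{closed} if $\{u,v\}$ is. The members of $\Omega$ are present independently with probability $p$. We say that the frame is \emph{realised} if every present member of $\Omega$ is closed, and at most $k^2/\sqrt\ell$ members of $\Omega$ are closed. We claim that this has probability at most
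\begin{equation}\label{eqn:realised}
\exp(-p|\Omega|+o(k\ell)).
\end{equation}

Let $W$ be the number of present members, and let $\delta=(\log\ell)^{-1/2}$. Since $p|\Omega|=O(k\ell)$,
\[
\Pr(W\le\delta k\ell)\le\delta^{-\delta k\ell}\Exp\delta^W\le\delta^{-\delta k\ell}e^{-(1-\delta)p|\Omega|}=\exp(-p|\Omega|+o(k\ell)).
\]
For larger $W$ we use a random splitting, as in~\cite[Sec.~4]{ACM26}. Mark each potential edge of $H_1$ and of $H_2$ independently with probability $1/2$. The closedness of a member of $\Omega$ is witnessed by at most two edges, neither of which is its own edge. With probability at least $1/8$, its own edge is marked and the witnesses are not. So if the frame is realised and $W>\delta k\ell$, then with probability at least $1/16$ over the marks, at least $h=\delta k\ell/16$ present members are marked and closed by unmarked edges.

Expose the marks and the unmarked edges first. This determines which marked members are closed by unmarked edges, and the frame can be realised only if there are at most $k^2/\sqrt\ell$ of these. In that case, at least $h$ of them are present with probability at most
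\[
\left(\frac{epk^2}{h\sqrt\ell}\right)^h=\left(\frac{8e}{\delta\sqrt\ell}\right)^h=\exp(-\omega(k\ell)).
\]
This proves~\eqref{eqn:realised}.

Put $s=x_1+x_2-z$, and recall that $pk=\ell/2$. There are only polynomially many values of $(z,x_1,x_2)$. By~\eqref{eqn:frames} and~\eqref{eqn:labels}, with high probability every frame has $s\ge-o(1)$. Using~\eqref{eqn:omega} and~\eqref{eqn:realised} as well, with high probability every realised frame has
\begin{equation}\label{eqn:firstmoment}
x_1^2+x_2^2-q_1-q_2\le2s+o(1).
\end{equation}
From now on we assume these two statements and the conclusions of Lemma~\ref{lem:typical}.

Let $I$ be stable, with $(1+\eps)k\le|I|\le4k$. Form $\mathcal Q_i$ by assigning each vertex of $I$ to the first big block of type $i$ that contains it, if there is one. We check that this frame is realised. Every present member of $\Omega$ is closed, because $I$ is stable. For a closed member $(i,\{u,v\})$ there are three possibilities.
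\begin{itemize}
\item The pair lies in a block that is not big. There are $O(k^2/\ell)$ such pairs.
\item It lies in a big block of type $i$. Such a block contains at most $2pm\le4k/\ell^2$ vertices of $T_i$, so there are $O(k^2/\ell^3)$ such pairs.
\item It lies in a big block of type $3-i$. Then $u$ or $v$ lies in two big blocks, so there are $O(\ell^2n^{0.01}k)$ such pairs.
\end{itemize}
So the frame is realised, and~\eqref{eqn:firstmoment} holds.

Put $r_i=z-x_i$. Let $b_ik$ be the size of a largest member of $\mathcal Q_i$, with $b_i=0$ if there is none. The image of $\bigcup\mathcal Q_i$ under $\pi_i$ has size at most $8\ell\cdot2pm=o(k)$, so $|\bigcup\mathcal Q_i|\le(r_i+o(1))k$. Hence $b_i\le r_i+o(1)$ and $q_i\le b_ir_i+o(1)$, which gives
\[
r_i^2-q_i\ge(r_i-b_i)^2-o(1).
\]
Since $x_1=s+r_2$, $x_2=s+r_1$ and $z=s+r_1+r_2$, we have $x_1^2+x_2^2=2sz+r_1^2+r_2^2$. Thus~\eqref{eqn:firstmoment} implies
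\[
2(z-1)s+(r_1-b_1)^2+(r_2-b_2)^2\le o(1).
\]
As $z\ge1+\eps$ and $s\ge-o(1)$, this forces $s=o(1)$ and $b_i=r_i+o(1)$. So $b_1+b_2=z+o(1)$. Blocks overlap in $o(k)$ vertices, so all but $o(k)$ vertices of $I$ lie in two blocks, one of each type.

It remains to treat a stable set $I$ with $|I|>4k$. Let $P_i$ be a block of type $i$ that maximises $|I\cap P_i|$. Suppose that there is a set $I_0\subseteq I\setminus(P_1\cup P_2)$ of size $\lceil\eps k\rceil$. Choose $I'\subseteq I$ of size $\lfloor4k\rfloor$ that contains $I_0$ and, for each $i$, at least $\min\{|I\cap P_i|,\eps k\}$ vertices of $P_i$. By the above, all but $o(k)$ vertices of $I'$ lie in two blocks $P_1',P_2'$ of types $1$ and $2$. Some $P_i'$ contains at least $\eps k/3$ vertices of $I_0$. Then $P_i'\ne P_i$, and $|I'\cap P_i|\ge\eps k/3$ by maximality. But $P_i$ meets $P_1'\cup P_2'$ in $o(k)$ vertices, a contradiction.
\end{proof}

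\begin{proof}[Proof of Theorem~\ref{thm:window}]
Take $G$ satisfying Lemmas~\ref{lem:typical} and~\ref{lem:structure}. Its minimum degree is as required, since $2pn=\lambda\sqrt{n\log n}$. We may assume that its chromatic number $\chi$ is at most $(1+2\log\lambda)/(2p)$. In an optimal colouring, let $j$ be the number of classes of size at least $(1+\eps)k$. Counting the vertices outside the corresponding blocks gives
\[
(1-o(1))ne^{-2pj}\le\eps kj+(1+\eps)k(\chi-j).
\]
Write $y=2pj$. Since $n/k=\lambda^2/(2p)$, we obtain
\[
(1+\eps)\chi\ge(1-o(1))\frac{y+\lambda^2e^{-y}}{2p}\ge(1-o(1))\frac{1+2\log\lambda}{2p}.
\]
As $\eps$ is arbitrary, the result follows.
\end{proof}

\section{Larger minimum degree}\label{sec:dense}

In this section we complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}. Throughout, $t=n/d\to\infty$ and $\lambda=(\log n)^{\omega(1)}$. Put $T=n/t^2=\lambda^2\log n$. Then $\log n=T^{o(1)}$ and $\log T=(1+o(1))\log\lambda^2$, so the following suffices.

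\begin{theorem}\label{thm:dense}
For fixed $0<\eps<1/10$ and large $n$, we have $\chi(n,d)>j$, where $j=\lfloor(1-7\eps)t\log T\rfloor$.
\end{theorem}

\noindent
As in Hajnal's construction (see~\cite{ErSi73}), we build a core from a disjointness graph, and then raise its degrees by attaching large stable sets. Our core is a random sample from the product of a disjointness graph with a Ramsey graph. To bound its chromatic number, we combine the container method of Kleitman and Winston~\cite{KlWi82} with Kleitman's argument~\cite{Kle66} for unions of intersecting families.

Let $p=(1+4\eps)/t$ and $M=\lceil12\eps^{-2}p^{-1}\log n\rceil$. Let $\mu$ be the law of a random set $S\subseteq[M]$ that contains each element independently with probability $p$. By a Chernoff Bound,
\begin{equation}\label{eqn:size}
\mu\big(\{S:\big||S|-Mp\big|\ge\eps Mp\}\big)\le2n^{-4}.
\end{equation}
We need a counting form of the biased Erd\H{o}s--Ko--Rado theorem. The proof follows the usual spectral argument, cf.~\cite{Fri08}.

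\begin{lemma}\label{lem:disjoint}
There is $\kappa=T^{-o(1)}$ with the following property. Suppose $\mathcal A,\mathcal B\subseteq2^{[M]}$ both have measure at least $(1+\eps)p$. Then independent samples from $\mu(\cdot\mid\mathcal A)$ and $\mu(\cdot\mid\mathcal B)$ are disjoint with probability at least $\kappa$.
\end{lemma}

\begin{proof}
Let $\alpha=\mu(\mathcal A)$ and $\beta=\mu(\mathcal B)$. Let $\rho$ be the law of a disjoint pair $(S,S')$ in which each element independently goes to $S$, to $S'$ or to neither, with probabilities $p$, $p$ and $1-2p$. Both marginals of $\rho$ are $\mu$. In one coordinate, the associated reversible Markov operator has eigenvalues $1$ and $-p/(1-p)$. So all non-trivial eigenvalues of its tensor power have modulus at most $p/(1-p)$, and
\[
\rho(\mathcal A\times\mathcal B)\ge\alpha\beta-\frac p{1-p}\sqrt{\alpha(1-\alpha)\beta(1-\beta)}\ge\alpha\beta-p\sqrt{\alpha\beta}\ge\frac{\eps\alpha\beta}2.
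\]
By~\eqref{eqn:size}, at least half of this comes from pairs with $|S|+|S'|\le4Mp$. Since $(1-p)^2\ge1-2p$, we have $\mu(S)\mu(S')\ge(1-p)^{|S|+|S'|}\rho(S,S')$. So we may take $\kappa=(\eps/4)(1-p)^{4Mp}$.

Finally, $\log(1/\kappa)=O(1+(\log n)/t)$. This is $O(1)$ if $t\ge\log n$, and otherwise it is $o(\log n)=o(\log T)$.
\end{proof}

Let $m=\lceil j^2\log^2n\rceil$. By Kim's theorem~\cite{Kim95} there is a triangle-free graph $\Gamma$ on $[m]$ with stability number $O(\sqrt{m\log m})$, which is at most $m/(4j)$. By Tur\'an's theorem, if $Z\subseteq[m]$ and $|Z|\ge m/(2j)$, then two independent uniform members of $Z$ are adjacent with probability at least $4j/m-1/|Z|\ge2j/m$.

Define $\Gamma^*$ on $[m]\times2^{[M]}$ by joining $(a,S)$ to $(a',S')$ if $aa'\in E(\Gamma)$ and $S\cap S'=\emptyset$. This graph is triangle-free. The \emph{slices} of a set $C\subseteq V(\Gamma^*)$ are the families $C_a=\{S:(a,S)\in C\}$. We say that $a$ is \emph{active} if $\mu(C_a)\ge(1+\eps)p$. We call $C$ a \emph{container} if all its slices are up-closed and at most $m/(2j)$ indices are active.

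\begin{lemma}\label{lem:containers}
There is $h=tT^{o(1)}$ with the following property. For every stable set $I$ of $\Gamma^*$ there is a word of length at most $h$, whose letters are members of $I$ or blanks, such that $I$ lies in a container determined by the word alone.
\end{lemma}

\begin{proof}
Put $\delta=\kappa j/m=T^{-o(1)}/t$. Start with $C=V(\Gamma^*)$, and repeat the following step while more than $m/(2j)$ indices are active.

Let $\tau$ be the law of $(a,S)$, where $a$ is a uniform active index and $S$ is drawn from $\mu(\cdot\mid C_a)$. By Lemma~\ref{lem:disjoint} and the choice of $\Gamma$, two independent samples from $\tau$ are adjacent with probability at least $2\delta$. Hence the set $Q=\{x\in C:\tau(N(x))\ge\delta\}$ satisfies $\tau(Q)\ge\delta$. If $I$ meets $Q$, write down some $x\in I\cap Q$ and delete $N(x)$ from $C$. Otherwise, write down a blank and delete $Q$ from $C$.

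Throughout, $I\subseteq C$ and the word determines $C$. Enlarging $S$ can only shrink the neighbourhood of $(a,S)$, so both kinds of deletion keep the slices up-closed.

To bound the number of steps, consider
\[
\Psi=\sum_{a\text{ active}}\log(e\mu(C_a)/p),
\]
in which each term lies between $1$ and $\log n$. If an active slice loses a proportion $\xi$ of its measure, then its contribution falls by at least $\xi$, whether or not it stays active. Each step deletes a set of $\tau$-measure at least $\delta$, and so reduces $\Psi$ by at least $\delta\Psi/\log n$. Initially $\Psi\le m\log n<n^2$, and $\Psi\ge1$ while the process runs. So we may take $h=\lceil2\delta^{-1}\log^2n\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $n'=\lfloor\eps n\rfloor$. Independently for each $v\in[n']$, sample $x_v=(a_v,S_v)$ from the product of the uniform measure on $[m]$ with $\mu$. Define $G_0$ on $[n']$ by joining $u$ to $v$ when $x_ux_v\in E(\Gamma^*)$. Then $G_0$ is triangle-free.

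Suppose that $G_0$ is $j$-colourable. Applying Lemma~\ref{lem:containers} to the colour classes, we obtain $j$ words whose containers cover all the samples. We name the letters by their indices in $[n']$, so there are at most $n^{jh}$ possible $j$-tuples of words.

Fix one such tuple, and expose the samples that it names. There are at most $jh=t^2T^{o(1)}=o(n')$ of them. Suppose that the words do determine $j$ containers. At least $m/2$ indices $a$ are inactive in all of them. For each such $a$, Harris's Inequality shows that the sets lying in none of the $j$ slices have measure at least
\[
(1-(1+\eps)p)^j\ge T^{-1+\eps},
\]
where we used $(1+\eps)(1+4\eps)(1-7\eps)\le1-2\eps$. So the probability that all the unexposed samples are covered is at most
\[
\exp(-n'T^{-1+\eps}/4)=\exp(-\Omega(t^2T^\eps)).
\]
Since $n^{jh}=\exp(t^2T^{o(1)})$, with high probability $\chi(G_0)>j$. By~\eqref{eqn:size}, we may also assume that $|S_v|\ge(1-\eps)Mp$ for all $v$.

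It remains to raise the degrees. For each $i\in[M]$, add a stable set $W_i$ of $\lceil(1-2\eps)n/M\rceil$ new vertices, and join it completely to the stable set $\{v:i\in S_v\}$. Then add a stable set $U$ that brings the order up to $n$, and join it completely to $W=\bigcup_iW_i$. Every vertex of $W\cup U$ has a stable neighbourhood, so the graph is still triangle-free.

As $M=o(n)$ and $d=o(n)$, both $|U|\ge\eps n-M$ and $|W|$ exceed $d$. So the new vertices have degree at least $d$. Each vertex of $G_0$ has degree at least
\[
(1-\eps)Mp\cdot\frac{(1-2\eps)n}M=(1-\eps)(1-2\eps)(1+4\eps)d\ge d.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We expect the lower bound in Theorem~\ref{thm:main} to be the truth. In particular, we propose the following answer to Erd\H{o}s's problem.

\begin{conjecture}\label{conj:erdos}
As $n\to\infty$, $f(n)=(2/\sqrt e+o(1))\sqrt{n/\log n}$.
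\end{conjecture}
\noindent
By Corollary~\ref{cor:erdos}, a counterexample would show that $\theta>1/2$. It would thus produce triangle-free graphs that need more colours, by a constant factor, than random regular graphs of the same maximum degree. A proof, on the other hand, would give stable sets of size $(\sqrt e/2-o(1))\sqrt{n\log n}$ in all triangle-free graphs, and so improve Shearer's bound~\cite{She83} on $R(3,k)$.

Our argument for the sharp constant uses $d=o(n)$, for example to make the loss in Lemma~\ref{lem:disjoint} negligible. For linear degrees, the constant must also reflect the threshold at $n/3$.

\begin{problem}
For fixed $0<\delta<1/3$, does $\chi(n,\delta n)/\log n$ converge, and if so, to what?
\end{problem}

\end{document}
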